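# A short proof of the unsplittable flow theorem for outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alemán-Espinosa and Kumar proved that if a multicommodity flow instance on an outerplanar graph satisfies the cut condition, then each demand can be routed on a single path while exceeding capacities by at most $3.6\,d_{\max}$. Alemán Espinosa and Schlomberg lowered the constant to $2$. We prove the theorem, with constant $2$ and a polynomial-time algorithm, by one induction containing one greedy choice. The proof uses no fractional flow, no ring-loading theorem, and not the Okamura–Seymour theorem.

## 1. Introduction

An *instance* consists of an undirected loopless graph $G=(V,E)$ with capacities $c:E\to\mathbb R_{\ge0}$ and a finite family of *demands*. A demand $g$ has two ends in $V$ and a value $d(g)\ge 0$. Parallel edges and parallel demands are allowed. We write $d_{\max}$ for the largest value and $d(B)$ for the total value of a set $B$ of demands.

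For $S\subseteq V$, let $\operatorname{cap}(S)$ be the total capacity of the edges with exactly one end in $S$. Let $\operatorname{dem}(S)$ be the total value of the demands with exactly one end in $S$. The *cut condition* says that $\operatorname{dem}(S)\le\operatorname{cap}(S)$ for all $S$.

A *routing*, or unsplittable flow, assigns to each demand of positive value one path between its ends. The *load* of an edge is the total value of the demands whose paths use it.

**Theorem 1.** *If $G$ is outerplanar and the cut condition holds, then there is a routing in which every edge $a$ has load at most $c(a)+2d_{\max}$. It can be computed in polynomial time.*

### Previous results

When $G$ is a cycle, this is the ring-loading problem. Schrijver, Seymour and Winkler [SSW] bounded the excess load by $\frac32d_{\max}$. The constant was lowered to $\frac{19}{14}$ by Skutella [Sk], to $\frac{13}{10}$ by Däubel [Dä], and to $\frac54$ by Unda [U].

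For outerplanar graphs with $F$ faces, Shapley and Shmoys [SS] obtained $O(\log F)\,d_{\max}$. The main theorem of Alemán-Espinosa and Kumar [AK] gives $(2\alpha_{\rm RL}+1)d_{\max}\le\frac{18}{5}d_{\max}$ in polynomial time, where $\alpha_{\rm RL}$ is the best constant achievable in polynomial time for ring loading.

Theorem 1 implies the theorem of [AK] in full, because $\alpha_{\rm RL}\ge1$. Indeed, a four-cycle with unit capacities and two diagonal unit demands satisfies the cut condition, and every routing puts load $2$ on some edge.

The best known bound is that of Theorem 1, due to Alemán Espinosa and Schlomberg [AS]. They also obtain $\frac32 d_{\max}$ on the edges of the outer face, which we do not reprove, and they show that no constant below $\frac43$ is possible in Theorem 1.

### What is new

The contribution of this paper is the proof. Both earlier constant-bound proofs invoke the Okamura–Seymour theorem [OS], compute fractional multicommodity flows, and call a ring-loading algorithm. In addition:

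- [AK] builds an auxiliary ring for each face from the dual tree. It then needs a separate routing theorem for demands that are parallel to edges.
- [AS] uses two refined ring-loading results, lemmas that confine a fractional flow to one side of a cut, a reduction to maximum degree three, and a separate argument for graphs whose inner faces form a one-dimensional grid.

The proof below uses none of these ingredients. Its only outside facts are the block decomposition of a graph and the fact that a 2-connected outerplanar graph is a cycle with non-crossing chords. Both structures can be found in polynomial time. The only numerical operations in the algorithm are additions, subtractions and comparisons.

Several ideas are inherited. Breaking a demand at intermediate vertices is the standard *pinning* operation, used in [AK] and [AS]. From [AS] come the use of a tight cut and the outline of the recursion: the paths found in one subinstance supply demands to another, and a distinguished edge with a stronger guarantee absorbs the error. Representing one side of a 2-vertex cut by an edge is also standard; see [CSW].

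The simplification comes from splitting the graph next to the distinguished edge, on the side away from the tightest cut through that edge. At that place, the familiar "farthest-reaching interval first" greedy rule preserves the cut inequalities on both sides.

## 2. The induction

Fix $D\ge 0$, and write $[i,j]=\{i,\dots,j\}$. A *rooted instance* is an instance on the vertex set $[1,n]$, $n\ge2$, with a distinguished edge $e$ joining $1$ and $n$, called the *root*, such that:

1. Consecutive vertices are adjacent, and no two edges cross. (Edges $uv$ and $u'v'$ *cross* if $u<u'<v<v'$.)
2. Every demand has value at most $D$.
3. $\operatorname{dem}(S)\le \operatorname{cap}(S)$ for every *prefix* $S=[1,i]$ with $i<n$, and for every *inner interval* $S=[i,j]$ with $1<i\le j<n$.

A set and its complement define the same cut, so reversing the order of the vertices preserves these conditions.

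A demand whose ends coincide gets the empty path and is ignored. We denote the ends of every other demand $g$ by $s_g<t_g$. It suffices to route demands on walks, counting load with multiplicity, because shortening a walk to a path increases no load.

**Proposition 2.** *Every rooted instance has a routing in which the root $e$ has load at most $c(e)$ and every other edge $a$ has load at most $c(a)+2D$.*

**Proof.** We use induction on the number of edges. If $e$ is the only edge, then $n=2$ and all demands fit on $e$.

Suppose that another edge $f$ joins $1$ and $n$. Delete $f$, add its capacity to $e$, and apply induction. Then restore $f$ and move paths from $e$ to $f$, one at a time, as long as the load of $e$ exceeds its original capacity. Before each move the load of $f$ is less than $c(f)$, so its final load is at most $c(f)+D$.

From now on, $n\ge3$ and no edge is parallel to $e$.

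**Step 1: where to split.** For $1\le i<n$, let

$$\Delta(i)=\operatorname{dem}([1,i])-\bigl(\operatorname{cap}([1,i])-c(e)\bigr).$$

This is the amount by which the prefix $[1,i]$ lacks capacity in $G-e$. Choose $m$ maximizing $\Delta(m)$, and put $\gamma=\max\{0,\Delta(m)\}$. By condition 3, $\gamma\le c(e)$.

In $G-e$, an edge from $1$ to $[m+1,n]$ would cross any edge from $n$ to $[1,m]$. So, after reversing the order if necessary, all neighbours of $1$ in $G-e$ lie in $[1,m]$. Let $k$ be the largest of them, and let $f$ be an edge joining $1$ and $k$. Then $1<k\le m<n$.

No edge $uv$ of $G-e$ has $u<k<v$. For $u=1$ this is the choice of $k$, and for $u>1$ the edge would cross $f$. Hence the edges of $G-e$ are partitioned between the induced subgraphs

$$L=G[1,k]\qquad\text{and}\qquad R=G[k,n].$$

Let $X$ be the set of demands with $s_g<k<t_g$. For $1\le i<k\le j<n$, let

$$X_{ij}=\{g: s_g\le i,\ t_g>j\}\subseteq X.$$

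The capacity across $[i+1,j]$ is the sum of the capacities across $[1,i]$ and $[1,j]$ in $G-e$. The demand across it is $\operatorname{dem}([1,i])+\operatorname{dem}([1,j])-2d(X_{ij})$. So condition 3 for this interval reads

$$\Delta(i)+\Delta(j)\le 2d(X_{ij}). \tag{1}$$

**Step 2: the greedy choice.** We choose a set $B\subseteq X$ of demands to send through $e$. Start with $B=\emptyset$ and run the following rounds.

> For $i=1,\dots,k-1$: while $2d(B)<\gamma+\Delta(i)-2D$, add to $B$ a demand $g\in X\setminus B$ with $s_g\le i$ and with $t_g$ as large as possible.

We have $\gamma+\Delta(i)\le 2d(X_{im})$. This is (1) if $\gamma=\Delta(m)$, and otherwise the left side is negative. So whenever the loop asks for a demand, $X_{im}\not\subseteq B$, and a demand is available.

Write $B_{s\le i}=\{g\in B:s_g\le i\}$ and $B_{t\le j}=\{g\in B:t_g\le j\}$. We claim that the final set $B$ satisfies

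$$2d(B_{s\le i})\ge\gamma+\Delta(i)-2D\qquad(1\le i<k), \tag{2}$$

$$d(B)\le\gamma, \tag{3}$$

$$2d(B_{t\le j})\le\gamma-\Delta(j)\qquad(k\le j<n). \tag{4}$$

Inequality (2) is the stopping condition of round $i$. Just after any addition in round $i$, we have $2d(B)<\gamma+\Delta(i)\le2\gamma$, which gives (3).

Inequality (4) is clear if $B_{t\le j}$ is empty. Otherwise, consider the moment just after its last member was added, say in round $i$. That member has $t_g\le j$, so by the greedy rule all of $X_{ij}$ had already been chosen. The sets $B_{t\le j}$ and $X_{ij}$ are disjoint, so

$$2d(B_{t\le j})+2d(X_{ij})<\gamma+\Delta(i).$$

Together with (1), this gives (4).

Now divide the demands between $L$ and $R$. A demand outside $X$ has both ends on one side, and it goes to that side unchanged. A demand $g\in X$ is broken into two parts, each of value $d(g)$:

| | part in $L$ | part in $R$ | the parts are joined |
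|---|---|---|---|
| $g\in X\setminus B$ | $(s_g,k)$ | $(k,t_g)$ | at the vertex $k$ |
| $g\in B$ | $(s_g,1)$ | $(n,t_g)$ | by the edge $e$ |

Here and in the next two steps, every new demand end lies in $\{1,k,n\}$, as do the ends of every new or modified edge. Thus each inner interval of $L$ or $R$ has the same capacity and demand as in the original instance. Both sides also inherit conditions 1 and 2. So only their prefixes need checking.

**Step 3: route the right side.** Add to $R$ a new root $e'$ joining $k$ and $n$, with capacity $\gamma-d(B)$. This is nonnegative by (3). The edge $e'$ stands for the detour from $k$ through $L$ to $1$, and then along $e$ to $n$.

Let $k\le j<n$. A demand outside $B$ contributes to the prefix $[k,j]$ exactly when it contributed to $[1,j]$. A demand in $B$ now contributes when $t_g\le j$, instead of when $t_g>j$. So demand minus capacity across $[k,j]$ equals

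$$\Delta(j)+\bigl(2d(B_{t\le j})-d(B)\bigr)-\bigl(\gamma-d(B)\bigr),$$

which is at most $0$ by (4). Route this rooted instance by induction, and let $\tau$ be the load of $e'$. Then

$$d(B)+\tau\le\gamma. \tag{5}$$

**Step 4: route the left side.** For each path that uses $e'$, add to $L$ a demand $(1,k)$ of the same value. Make $f$ the root of $L$, and raise its capacity by $2D$.

Let $1\le i<k$. A demand in $B$ now contributes to the prefix $[1,i]$ when $s_g>i$, instead of when $s_g\le i$. The other original demands contribute as before, and the added demands contribute $\tau$. So demand minus capacity across $[1,i]$ equals

$$\Delta(i)+\bigl(d(B)-2d(B_{s\le i})\bigr)+\tau-2D,$$

which is at most $0$ by (5) and (2). Route this rooted instance by induction as well.

**Step 5: glue.** Replace each use of $e'$ by the corresponding path between $k$ and $1$ in $L$, together with $e$. Join the two parts of each demand of $X$ as in the table. Every demand now has a walk in $G$.

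The load of $e$ is $d(B)+\tau\le\gamma\le c(e)$. The edge $f$ was the root of $L$, so its load is at most its raised capacity $c(f)+2D$. Every other edge $a$ is a non-root edge of exactly one side, with its original capacity, so its load is at most $c(a)+2D$. ∎

## 3. Proof of Theorem 1

**Reduction to blocks.** Discard demands of value zero. By the cut condition, both ends of each remaining demand lie in one component, so we may assume that $G$ is connected.

For a block $K$ of $G$, let $\pi_K(v)$ be the unique vertex of $K$ nearest to $v$. For each demand $(s,t)$, give $K$ the demand $(\pi_K(s),\pi_K(t))$ of the same value. A set $S\subseteq V(K)$ has the same capacity and demand in $K$ as $\pi_K^{-1}(S)$ has in $G$. Hence $K$ satisfies the cut condition.

Either $K$ has two vertices, or it is a cycle with non-crossing chords, possibly with parallel edges. Number its vertices $1,\dots,n$, following the cycle in the second case, and take an edge joining $1$ and $n$ as the root. This is a rooted instance with $D=d_{\max}$, so Proposition 2 applies.

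For each demand $(s,t)$, concatenate its paths in the blocks between $s$ and $t$. The blocks are edge-disjoint, so every edge $a$ has load at most $c(a)+2d_{\max}$.

**Running time.** The proof of Proposition 2 is a recursive algorithm. Each call other than a base case uses up one non-root edge $f$ and partitions the other non-root edges among at most two subcalls. So there are $O(|E|)$ calls in total.

One shortcut keeps the number of demands from growing. A demand $g$ gives rise to two demands in the same subcall only if $g\in X$ and its path in $R$ uses $e'$. That path starts at $k$ or $n$, so $e'$ is its first edge. Before routing $L$, we merge the two demands as follows.

- If $g\notin B$, its walk would begin $s_g\leadsto k\leadsto 1$. Use the single demand $(s_g,1)$ instead.
- If $g\in B$, its walk would begin $s_g\leadsto1\to n\to1\leadsto k$. Use the single demand $(s_g,k)$ instead, and omit both traversals of $e$.

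A cut that separates the ends of the merged demand separates the ends of one of the two old demands. So condition 3 is preserved, and the load of $e$ does not increase.

With this shortcut, no call has more demands than the input. Each call computes prefix sums, runs the greedy rule, and concatenates and shortens walks, all with polynomially many operations. Every number computed is an integer combination of input numbers, and its absolute value is at most a constant times the total capacity plus the total demand. The algorithm therefore runs in polynomial time on rational input. ∎

## References

[AK] D. Alemán-Espinosa and N. Kumar. Unsplittable multicommodity flows in outerplanar graphs. arXiv:2505.13635, 2025.

[AS] D. Alemán Espinosa and N. Schlomberg. Pinning on tight cuts: improved algorithm and bounds for unsplittable multicommodity flows in outerplanar graphs. *ICALP 2026*, LIPIcs 374, Article 11. arXiv:2606.04456.

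[CSW] C. Chekuri, F. B. Shepherd and C. Weibel. Flow-cut gaps for integer and fractional multiflows. *J. Combin. Theory Ser. B* 103, 2013. arXiv:1008.2136.

[Dä] K. Däubel. An improved upper bound for the ring loading problem. *SIAM J. Discrete Math.* 36, 2022.

[OS] H. Okamura and P. D. Seymour. Multicommodity flows in planar graphs. *J. Combin. Theory Ser. B* 31:75–81, 1981.

[Sk] M. Skutella. A note on the ring loading problem. *SIAM J. Discrete Math.* 30, 2016.

[SS] R. Shapley and D. B. Shmoys. Small additive error for unsplittable multicommodity flow in outerplanar graphs. *WAOA 2024*.

[SSW] A. Schrijver, P. Seymour and P. Winkler. The ring loading problem. *SIAM J. Discrete Math.* 11:1–14, 1998.

[U] F. Unda. An upper bound of $L^*+\frac54D$ for the ring loading problem. arXiv:2612.08877, 2026.
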